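\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}{Assumption}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Critical SIR epidemics on large networks]{Critical SIR epidemics with infection-age dependent infectivity on large networks: universal limits and superspreading}
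\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SIR epidemic with random infection-age dependent infectivity at its threshold, on a fixed weighted and directed network of $N$ individuals. The network has small weights, bounded Perron vectors and a spectral gap; any regular expander of diverging degree is an example. We prove that there is a critical window in which the rescaled epidemic curve converges, in real time and up to extinction, to a time change of a L\'evy process with parabolic drift. When the total infectivity has finite variance, the outbreak has size of order $N^{2/3}$ and the process is Brownian, with explicit coefficients. When it has a tail of index $\alpha\in(1,2)$, the limit on a $d$-regular expander with few short cycles changes at $d=N^{1/(2\alpha-1)}$. Above this degree it is stable, and the size is of order $N^{\alpha/(2\alpha-1)}$. Below it the limit is Brownian again, and the size is of order $N^{2/3}d^{(2-\alpha)/3}$.
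\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with an epidemic whose reproduction number is close to one, and which spreads on a given heterogeneous network. Large outbreaks on networks of diverging degree are described by deterministic equations on a graphon. This was shown for Markovian models in \cite{KHT,DFG}, and by Pang, Pardoux and Velleret \cite{PPV} for the SIR model in which every individual carries a random infectivity function of its infection age. These laws of large numbers say nothing at the threshold, where an outbreak reaches a vanishing fraction of the population and its size and duration remain random. Yet this is the regime of a pathogen that is about to emerge or to be brought under control, and it is listed among the challenges of the field in \cite{BHL}. The theory in \cite{PPV} also requires bounded infectivities, and its authors point to superspreading as an open direction.

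For homogeneous mixing the critical behavior is well understood. Martin-L\"of \cite{ML} and Aldous \cite{Al} found that sizes are of order $N^{2/3}$ and are governed by a Brownian motion with parabolic drift. The time course of the Markovian epidemic is obtained in \cite{DL}, and general infectious periods are treated in \cite{HJL}. A stable process with parabolic drift appears in \cite{BHvL} for a queue with the same mean-field structure. For random graphs with a rank-one kernel or with given degrees, we refer to \cite{BHL10,JLWH,Cl}. All these works use an exploration in which the next contacts are drawn from the whole population.

On a fixed sparse network this property is lost, and the results that we know of concern bond percolation. The order of magnitude of critical clusters is obtained in \cite{BCHSS,Na} for transitive graphs of mean-field type. The closest works to ours are \cite{BBBSW} and \cite{BBN}. The first establishes the Erd\H{o}s--R\'enyi scaling limit for weighted graphs converging to an $L^3$ graphon. The second does so for a class of transitive graphs that includes the hypercube and high-degree expanders of logarithmic girth. Both compare the clusters with the multiplicative coalescent. That comparison is not available for an epidemic with random infectivity, whose transmissions are directed and dependent. It also does not follow the outbreak in time: the authors of \cite{BBN} note that their results do not give the convergence of the exploration process.

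\smallskip

In this paper we obtain the scaling limit of the whole critical epidemic on a deterministic network. We assume no transitivity, no reversibility, no graph limit and no rate of growth for the degrees. Theorem~\ref{thm_fv} treats infectivities with finite variance. The limit then depends on the network and on the disease through three averages only. The location of the window is more sensitive: on a regular graph it is centered at the mean-field threshold when $d\gg N^{1/3}$, and it misses that threshold when $d\ll N^{1/3}$.

Theorem~\ref{thm_ss} treats superspreading. Here the degree, which a graphon does not record, determines the size of the outbreak and the type of the limit. An individual cannot infect more than its neighbors, and this produces a transition from a Brownian to a stable limit, with a one-parameter family of L\'evy processes in between. To our knowledge both theorems are new.

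The difficulty is that short cycles and backtracking waste a fraction of the contacts that may be far larger than the width of the window. We never compute this fraction. We color almost all contacts blue, so that the blue epidemic is barely subcritical, and we replace the number of infectives by the \emph{expected size of the future blue outbreak}. The blue contacts, wasted or not, leave this quantity a martingale up to a known term. Only the rare red contacts create a drift, and first-order estimates are enough to evaluate it. Starting from a barely subcritical parameter, and locating the window through the inverse susceptibility, are ideas taken from \cite{BBBSW,BBN}. The diagram bounds are of the type introduced in \cite{AN}, and the time change is the Lamperti transform, used for epidemic curves in \cite{Cl}. The new ingredients are the corrected exploration process, and the estimates that control it in an adaptive order, without symmetry and with diverging variance.

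\subsection{Organization of the paper}
Section~\ref{sec_model} introduces the model and Section~\ref{sec_main} contains the main results. The barely subcritical epidemic is studied in Section~\ref{sec_sub}, and the theorems are proved in Section~\ref{sec_proof}. Section~\ref{sec_conc} discusses their scope. Two auxiliary facts are proved in Appendix~\ref{sec_app}.

\subsection{Notation}
Let $[N]=\{1,\dots,N\}$. For a function $f$ on $[N]$ we put $\av f=N^{-1}\sum_vf(v)$ and $f(B)=\sum_{v\in B}f(v)$. For functions and matrices, $\|\cdot\|_q$ is the $L^q$ norm under the uniform \emph{probability} on $[N]$ or $[N]^2$. Matrices act on the right and on the left ($Ff$ and $fF$), and inequalities between them are entrywise. The operator norm $\|F\|_{q\to q}$ is at most the largest row or column sum of $|F|$. It is also at most $N\|F\|_{q\vee q'}$, where $1/q+1/q'=1$. Constants $C$ do not depend on $N$, and $N^{o(1)}$ stands for a quantity that is eventually below every positive power of $N$. Estimates are meant for large $N$, and the dependence on $N$ is usually omitted.

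\section{Model description}\label{sec_model}

\subsection{The contact network}
The network is a nonnegative $N\times N$ matrix $W$ with zero diagonal. The entry $W(v,u)$ is the mean number of infectious contacts from $v$ to $u$ at unit transmissibility. We write $w=\max W$ and $\widetilde W=(I+W)/2$.

\begin{hyp}\label{hyp_net}
We have $w\to0$. There are functions $\phi,\psi:[N]\to[1/C,C]$ such that $\av\psi=\av{\psi\phi}=1$, $\av{\psi^2\phi}\to\varkappa$, and
\[
\|W\phi-\phi\|_\infty+\|\psi W-\psi\|_\infty\to0,\qquad
\lim_{j\to\infty}\limsup_{N\to\infty}\|\widetilde W^j-\Pi\|_{2\to2}=0,
\]
where $\Pi(v,u)=\phi(v)\psi(u)/N$.
\end{hyp}

\begin{rem}\label{rem_ex}
We call \emph{expander} a sequence of $d$-regular graphs with $d\to\infty$ whose second largest adjacency eigenvalue is at most $(1-c)d$, for a fixed $c>0$. We then take for $W$ the adjacency matrix divided by $d$, and Assumption~\ref{hyp_net} holds with $\phi=\psi=1$. By Proposition~\ref{prop_rg}, it also holds for typical realizations of the random graphs of \cite{PPV}, when the limiting kernel is positive and continuous on a compact space and the weights are $o(1/\log N)$.
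\end{rem}

\subsection{Infection-age dependent infectivity}
The individuals carry independent random measurable functions $\lambda_v:\mathbb R_+\to\mathbb R_+$, whose laws may depend on $v$ and $N$. The total infectivity of $v$ is $\xi_v=\int_0^\infty\lambda_v(t)\Rd t$.

\begin{hyp}\label{hyp_inf}
For all $v$, $\bE\xi_v=1$ and $\bE\int_0^\infty t^2\lambda_v(t)\Rd t\le C$. The mean generation times $g(v)=\bE\int_0^\infty t\lambda_v(t)\Rd t$ satisfy $\av{\psi\phi g}\to\bar g>0$.
\end{hyp}

The first condition is a normalization, since $\bE\xi_v$ can be absorbed in row $v$ of $W$.

\subsection{Epidemic dynamics}
Let $\beta>0$ be the transmissibility. At time $0$ we infect $n_0$ seeds, drawn independently and uniformly from $[N]$. An individual $v$ infected at time $\tau_v$ contacts each $u$ at the points of a Poisson process of rate $\beta W(v,u)\lambda_v(t-\tau_v)$, $t>\tau_v$. These processes are independent given the infectivity functions. A susceptible individual is infected at the first contact it receives. Thus the force of infection on $u$ is $\beta\sum_vW(v,u)\lambda_v(t-\tau_v)$, as in \cite{PPV}. The epidemic curve is
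\[
J^N(t)=\#\{v:\tau_v\le t\},\qquad t\in[0,\infty),
\]
and $J^N(\infty)$ denotes the final size. We attach to $v$ the independent variable $\omega_v$, which consists of $\lambda_v$ and of the targets and infection ages of all contacts of $v$.

\section{Scaling limits in the critical window}\label{sec_main}

To a sequence $\sigma=\sigma_N\ge1$ we associate
\begin{equation}\label{eq_scales}
p=(\sigma^2/N)^{1/3},\qquad n=pN,\qquad H=p^2N.
\end{equation}
These will be the width of the window, the size of the outbreak and the number of seeds. Time will be of order $1/p$.

Let $\cL$ be a centered L\'evy process with no negative jumps and with unbounded variation. For $x_0>0$ and $\theta\in\mathbb R$, define
\begin{equation}\label{eq_lim}
\begin{gathered}
X(s)=x_0+\cL(s)+\theta s-\frac{\varkappa}{2}s^2,\qquad \zeta=\inf\{s:X(s)<0\},\\
J(t)=\sup\Big\{s<\zeta:\ \bar g\int_0^s\frac{\Rd s'}{X(s')}\le t\Big\},\qquad J(\infty)=\zeta.
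\end{gathered}
\end{equation}
By Lemma~\ref{lem_levy}, $\zeta$ is finite and $J$ is continuous on $[0,\infty]$.

\begin{defi}\label{def_lim}
The epidemic has \emph{critical limit $\cL$ at scale $\sigma$ around $\beta_N$} if the following holds for all $x_0>0$ and $\theta\in\mathbb R$. Whenever $\beta=\beta_N+(\theta+o(1))p$ and $n_0\av\phi\sim x_0H$,
\[
\big(n^{-1}J^N(t/p)\big)_{t\in[0,\infty]}\ \Longrightarrow\ \big(J(t)\big)_{t\in[0,\infty]}
\]
for the uniform norm, and, for all uniformly bounded functions $f=f_N$,
\[
\sup_{t\ge0}\Big|\sum_{v:\tau_v\le t}f(v)-\av{\psi f}J^N(t)\Big|=o_P(n).
\]
\end{defi}

In particular, the final size divided by $n$ converges in law to $\zeta$.

\begin{theo}\label{thm_fv}
Let Assumptions~\ref{hyp_net} and \ref{hyp_inf} hold. Suppose that the $\xi_v^2$ are uniformly integrable over $v$ and $N$, and that $N^{-1}\sum_v\psi(v)\phi(v)^2\,\bE\xi_v^2\to\sigma_*^2$. Then there is a sequence $\beta_N\to1$ around which the epidemic has critical limit $\sigma_*B$ at scale $\sigma=1$, where $B$ is a standard Brownian motion.

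If $W\phi=\phi$ and $w=o(N^{-1/3})$, one can take $\beta_N=1$. On an expander with $d=o(N^{1/3})$, necessarily $N^{1/3}(\beta_N-1)\to+\infty$.
\end{theo}

In this case the outbreak has size $N^{2/3}$ and evolves on the time scale $N^{1/3}$. With $Z=X\circ J$, the limit solves
\[
\bar g\,\Rd J=Z\,\Rd t,\qquad \Rd Z=\bar g^{-1}(\theta-\varkappa J)Z\,\Rd t+\sigma_*\sqrt{Z/\bar g}\;\Rd B',\qquad (J(0),Z(0))=(0,x_0),
\]
for a Brownian motion $B'$. The Markovian epidemic on the complete graph has $\sigma_*^2=2$ and $\varkappa=\bar g=1$, which gives the diffusion of \cite{DL}.

\begin{theo}\label{thm_ss}
Consider an expander of degree $d$. Let the $\lambda_v$ have a common law, independent of $N$, that satisfies Assumption~\ref{hyp_inf} and
\[
\PR(\xi_v>y)\sim c_0y^{-\alpha}\quad(y\to\infty),\qquad 1<\alpha<2.
\]
Put $d_c=N^{1/(2\alpha-1)}$ and $\Lambda(\Rd y)=c_0\alpha y^{-\alpha-1}\Rd y$ on $(0,\infty)$. In cases (i) and (ii), assume that $\tr W^4=o(N/d)$. Then the epidemic has the following critical limit around some sequence $\beta_N\to1$.
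\begin{enumerate}
\item[(i)] If $d/d_c\to0$, the scale is $\sigma^2=d^{2-\alpha}$, so that $n=N^{2/3}d^{(2-\alpha)/3}$. The limit is a Brownian motion with variance $\int_0^\infty(1-e^{-y})^2\Lambda(\Rd y)$.
\item[(ii)] If $d/d_c\to d_*\in(0,\infty)$, the scale is $\sigma^2=d_c^{2-\alpha}$, so that $n=N^{\alpha/(2\alpha-1)}$. The limit is the centered pure jump process whose L\'evy measure is the image of $\Lambda$ under $y\mapsto d_*(1-e^{-y/d_*})$.
\item[(iii)] If $d/d_c\to\infty$, the scale is as in (ii). The limit is the centered $\alpha$-stable process with L\'evy measure $\Lambda$, and one can take $\beta_N=1$.
\end{enumerate}
\end{theo}

The trace condition holds, for instance, if any two distinct vertices have $o(d)$ common neighbors.

\section{Properties of the barely subcritical epidemic}\label{sec_sub}

Both theorems will follow from one argument. It is carried out under Assumptions~\ref{hyp_net} and \ref{hyp_inf} and the next assumption, which we verify in Section~\ref{sec_end} after a truncation.

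\begin{hyp}\label{hyp_work}
The following hold uniformly in $v$.
\begin{enumerate}
\item[(a)] $1\le\sigma^2\le N^{1-c}$ for some $c>0$, and $\sigma^2w\to0$.
\item[(b)] For some $D=D_N\in[1,\infty]$, all nonzero entries of $W$ are at least $1/D$. With $\bar\xi_v=\xi_v\wedge D$, we have $\xi_v\le2n$, $\bE[\xi_v\bar\xi_v]\le C\sigma^2$ and $\bE\xi_v^2\le N^{o(1)}\sigma^2$.
\item[(c)] For some $\Xi=\Xi_N\in[1,CH]$, $\bE[\bar\xi_v^2;\bar\xi_v>\Xi]=o(\sigma^2)$. Moreover, either $\Xi w\to0$, or else $\Xi w\le C$, $W$ is symmetric and $\tr W^4=o(Nw)$.
\end{enumerate}
\end{hyp}

We will constantly use that $\sigma^2=p^3N$, $\sigma^2n=H^2$ and $N^{-1/3}\le p\le N^{-c/3}$. In this section $\beta\le1+o(1)$. The probability that $v$ contacts $u$ is at most $\beta W(v,u)$. Given $\lambda_v$, these events are independent over $u$ and have probability at most $2\bar\xi_vW(v,u)$.

Let $\cC^B(A)$ be the set of vertices that can be reached from $A\setminus B$ by a path of contacts avoiding $B$. Let $T^B(u,y)=\PR(y\in\cC^B(u))$, and drop the superscript when $B=\emptyset$. Define
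\[
\chi=\av{\psi\cdot T\phi},\qquad h=T\phi/\chi,\qquad h^*=\psi T/\chi,\qquad \bar T=I+WT,\qquad \hat\xi_v=1+\xi_v.
\]
The susceptibility $\chi$ is continuous and nondecreasing in $\beta$, and equals $1$ at $\beta=0$. Considering the first step of a path gives $T(u,y)\le\beta WT(u,y)$ for $u\ne y$. The effect of removing $B$ is measured by
\[
\loss(u,B)=\frac{T\phi(u)-T^B\phi(u)}{\chi},\quad \Delta(u,r)=\loss(u,\{r\}),\quad \Theta_B(r)=\sum_{r'\in B\setminus\{r\}}T(r,r')h(r').
\]

\subsection{Path inequalities}

\begin{lem}\label{lem_path}
For all $u,u'$, all $a\neq b$ and all $B\subset[N]$,
\begin{gather}
\bE[\hat\xi_a\hat\xi_b;\,a,b\in\cC(u)]\le C\sigma^2\sum_zT(u,z)\bar T(z,a)\bar T(z,b),\label{eq_tree}\\
\chi^{-1}\bE\,\phi\big(\cC(u)\cap\cC(u')\big)\le\sum_zT(u,z)T(u',z)h(z),\label{eq_meet}\\
\sum_{r\in B}\big[\Delta(u,r)-T(u,r)\Theta_B(r)\big]_+\le\loss(u,B)\le\sum_{r\in B}T(u,r)h(r).\label{eq_loss}
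\end{gather}
\end{lem}

\begin{proof}
We use Reimer's inequality \cite{Re}: on a product of finite probability spaces, the probability that several events can be certified on disjoint sets of coordinates is at most the product of their probabilities. Our coordinates are the sets of targets of the vertices. A path is certified by the coordinates of its vertices other than the last one.

If $a,b\in\cC(u)$, there are a vertex $z$ and self-avoiding paths from $u$ to $z$, from $z$ to $a$ and from $z$ to $b$, which share only $z$. Suppose that $z\notin\{a,b\}$ and fix the first steps $y\ne y'$ out of $z$. They are both present with probability at most $C\sigma^2W(z,y)W(z,y')$. The remaining three paths use disjoint coordinates outside $\{z,a,b\}$, so they contribute at most $T(u,z)T(y,a)T(y',b)$, and the weights contribute a factor $4$. If $z=a$, use instead $\bE[\hat\xi_a;\,a\text{ contacts }y]\le C\sigma^2W(a,y)$. The case $z=b$ is symmetric. Summation gives \eqref{eq_tree}.

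For \eqref{eq_meet}, fix a self-avoiding path from $u$ to a common point. Let $z$ be the first vertex at which a path from $u'$ meets it. For the upper bound in \eqref{eq_loss}, cut a self-avoiding path from $u$ to a lost vertex at a point $r\in B$.

For the lower bound, say that $r$ dominates $y$ if $y\in\cC(u)\setminus\cC^{\{r\}}(u)$. Choose a self-avoiding path to $y$ by a fixed rule, and let $E_r$ be the event that $r$ is the last dominator of $y$ in $B$ along it. The $E_r$ are disjoint and imply $y\notin\cC^B(u)$. Moreover
\[
\PR(E_r)\ge\PR(r\text{ dominates }y)-\sum_{r'\in B\setminus\{r\}}T(u,r)T(r,r')T(r',y).
\]
Multiply by $\phi(y)/\chi$ and sum over $y$. The left side is nonnegative, so we may take the positive part before summing over $r$.
\end{proof}

\subsection{Short and long paths}
Choose $\varrho=1+o(1)$, $\varrho\ge1$, with $\phi/\varrho\le W\phi\le\varrho\phi$ and $\psi W\le\varrho\psi$. The row and column sums of $W^j$ and $\widetilde W^j$ are at most $C\varrho^j$. By Riesz--Thorin interpolation, the last condition of Assumption~\ref{hyp_net} therefore holds in every norm $\|\cdot\|_{q\to q}$ with $1<q<\infty$.

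Let $m=\lceil C_1\log N\rceil$ for a large constant $C_1$, and put
\[
L=\sum_{j=0}^m(\beta W)^j,\qquad\bar L=I+WL,\qquad Q(z,y)=\bar L(z,y)\cdot(\bar LWL)(z,y).
\]
The row and column sums of $L$ are $N^{o(1)}$. We write $w_*$ for any quantity of the form $Cw+N^{-1+o(1)}$, and $\beta_+=\beta\vee1$.

\begin{lem}\label{lem_short}
There is $\vartheta<1$ such that, for $1\le j\le3m$, the rows and columns of $(\beta_+W)^j$ have Euclidean norm at most $C\vartheta^j\sqrt w+N^{-1/2+o(1)}$. For $m\le j\le3m$ its entries are at most $N^{-1+o(1)}$. The entries of $WL$, the off-diagonal entries of $\bar L^\top\bar L$, and the row and column sums of $Q$ are at most $w_*$.
\end{lem}

\begin{proof}
Write $|\cdot|$ for the Euclidean norm, and fix $j_0$ with $\|\widetilde W^{j_0}-\Pi\|_{2\to2}\le1/2$. For $f\ge0$ we have $|\widetilde W^{j_0}f|\le|f|/2+CN^{-1/2}\sum_vf(v)$. A column $f$ of $W$ has $|f|^2\le Cw$, so iteration gives $|\widetilde W^jf|\le C\vartheta^j\sqrt w+C\varrho^jN^{-1/2}$ for some $\vartheta<1$. The binomial formula gives $W^j\le C\sqrt{j+1}\,\widetilde W^{2j}$. The bound on columns follows after increasing $\vartheta$, and rows are treated in the same way.

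An entry of $W^j$, $j\ge2$, is the scalar product of a row of $W^{\lfloor j/2\rfloor}$ and a column of $W^{\lceil j/2\rceil}$. This gives the second claim if $C_1$ is large. By summation over $j$, it also shows that $WL$ and $\bar LWL$ have entries at most $w_*$. Their rows and columns have norm at most $\sqrt{w_*}$. The remaining claims follow by the Cauchy--Schwarz inequality.
\end{proof}

Let $U(u,y)$ be the probability that there is a self-avoiding path of contacts from $u$ to $y$ with more than $m$ steps. Then $U\le T\le L+U$.

\begin{lem}\label{lem_long}
We have $\|U\|_\infty\le N^{o(1)}\chi/N$, and hence $h,h^*\le N^{o(1)}$. If $\chi\ge p^{-1/2}$, then for every $1<q<\infty$ the following quantities tend to zero:
\[
\Big\|\frac N\chi U-\phi\otimes\psi\Big\|_q,\quad\Big\|\frac N\chi WU-\phi\otimes\psi\Big\|_q,\quad\|T/\chi-\Pi\|_{q\to q},\quad\|h-\phi\|_q,\quad\|h^*-\psi\|_q.
\]
\end{lem}

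\begin{proof}
Removing the first or the last step of a path gives
\begin{equation}\label{eq_sub}
U\le(\beta W)^{m+1}+\beta WU,\qquad U\le(\beta W)^{m+1}+\beta UW.
\end{equation}
Removing the first $m$ and the last $m$ steps gives $U\le\sum_{j=m+1}^{3m}(\beta W)^j+(\beta W)^mU(\beta W)^m$. The entries of $U$ sum to at most $CN\chi$, so Lemma~\ref{lem_short} yields the first claim.

Now let $\chi\ge p^{-1/2}$ and $F=NU/\chi$. Averaging \eqref{eq_sub} with the identity $U=U$ and iterating, we get for each fixed $j$
\[
F\le o(1)+(1+o(1))\,\widetilde W^jF\widetilde W^j,
\]
uniformly in the entries. We have $\Pi F\Pi=(1-o(1))\phi\otimes\psi$, because $L$ contributes only $N^{o(1)}$ to $\chi$. Also $\|\widetilde W^jF\widetilde W^j-\Pi F\Pi\|_q\le\eta_j\|F\|_q$ for large $N$, where $\eta_j\to0$. Taking $j$ large shows first that $\|F\|_q$ is bounded, and then that $\|(F-\phi\otimes\psi)_+\|_q\to0$.

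The mean of $F-\phi\otimes\psi$ against $\psi\otimes\phi$ tends to zero. Hence $F-\phi\otimes\psi\to0$ in $L^1$, and by interpolation in every $L^q$. The other limits follow, since $\|L\|_{q\to q}=o(\chi)$ and $\|W\phi-\phi\|_\infty\to0$.
\end{proof}

\subsection{Location of the window}

\begin{lem}\label{lem_exist}
There is a sequence $\beta=1+o(1)$ for which $\chi>1/p$.
\end{lem}

\begin{proof}
Reveal $\cC(u)$ one contact at a time. Call a contact \emph{wasted} if its target has already been reached, and let $\Omega(u)$ be the expected total $\phi$-weight of the targets of wasted contacts. The event $\{v\in\cC(u)\}$ is independent of $\omega_v$, so
\begin{equation}\label{eq_balance}
T\phi=\phi+\beta TW\phi-\Omega.
\end{equation}
Given $\xi_a$, the contacts from $a$ to $b$ appear with intensity $\beta\xi_aW(a,b)$. Thus $\Omega(u)\le C\,\bE\sum_{a,b\in\cC(u)}\xi_aW(a,b)$. By \eqref{eq_tree}, the bound $\bar T\le\bar L+WU$, and Lemmas~\ref{lem_short} and \ref{lem_long},
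\begin{equation}\label{eq_waste}
0\le\frac{\av{\psi\Omega}}{\chi}\le C\sigma^2\Big(w_*+N^{o(1)}\frac\chi N+\frac1N\sum_{z,a,b}h^*(z)\,WU(z,a)\,W(a,b)\,WU(z,b)\Big).
\end{equation}
The last term in the parentheses is at most $N^{o(1)}\chi^2/N$. If $\chi\le1/p$, the right side is therefore at most $C\sigma^2w+N^{o(1)}p$. Averaging \eqref{eq_balance} against $\psi$ then gives $\beta-1\le C\eta$, where $\eta=\varrho-1+\sigma^2w+\sqrt p\to0$. This is impossible for $\beta=1+\sqrt\eta$.
\end{proof}

Lemma~\ref{lem_long} thus applies to every sequence $\beta$ with $p^{-1/2}\le\chi\le1/p$. Its limits are consequently uniform over these $\beta$. Choose $\delta\to0$ that bounds, for all of them,
\[
\Big\|\frac N\chi WU-\phi\otimes\psi\Big\|_4+\|h-\phi\|_4+\|Wh-\phi\|_4+\sigma^2w+\sqrt p.
\]
Note that $\sigma^2w_*\le C\delta$. Fix $K\to\infty$ with $K\le\log N$ and $K\delta\to0$, and define $\beta'$ and $\beta_N$ by
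\begin{equation}\label{eq_beta}
\chi(\beta')=\frac1{Kp},\qquad\beta_N=\beta'+Kp.
\end{equation}
\emph{From now on, $\cC,T,\chi,h,L,U$ and the quantities built from them refer to the parameter $\beta'$.}

By \eqref{eq_balance}, $\chi\le1+\beta'\varrho\chi$. Together with Lemma~\ref{lem_exist}, this gives $\beta_N\to1$. By H\"older's inequality, the last term in \eqref{eq_waste} is now at most $C\chi^2/N$, and $\sigma^2\chi^2/N=p/K^2$. So \eqref{eq_balance} also gives
\begin{equation}\label{eq_loc}
|\beta_N-1|\le C\sigma^2w+o(p)\qquad\text{if }\|W\phi-\phi\|_\infty=o(p).
\end{equation}

\subsection{Estimates on three diagrams}
Define
\begin{gather*}
G(v,r)=WT(v,r)h(r),\qquad G_0(v,r)=\frac\chi N\phi(v)\psi(r)\phi(r),\qquad G_1=W\Delta,\\
\ov(v)=\sum_{u\ne u'}W(v,u)W(v,u')\sum_zT(u,z)T(u',z)h(z).
\end{gather*}
By \eqref{eq_loss}, $0\le G_1\le G$.

\begin{lem}\label{lem_diag}
There are nonnegative matrices $E_0,E_1$ with $\|E_0\|_2+\|E_1\|_2=o(\chi/N)$ and
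\[
|G-G_0|(v,r)\le WL(v,r)h(r)+E_0(v,r),\qquad(G-G_1)(v,r)\le WL(v,r)h(r)+E_1(v,r).
\]
Moreover $\Xi\,\|\ov\|_2\to0$.
\end{lem}

\begin{proof}
Let $G_U(v,r)=WU(v,r)h(r)$. We take $E_0=|G_U-G_0|$ and $E_1=\min(G-G_1,G_U)$. The bound on $E_0$ follows from Lemma~\ref{lem_long}, which also gives $\|E_1\|_4\le C\chi/N$. By interpolation, it is enough to prove that $\|G-G_1\|_1=o(\chi/N)$.

Let $A=\cC^{\{r\}}(u)$. Revealing $A$ determines whether $r\in\cC(u)$. If so, $\cC(u)\setminus A=\cC^A(r)$, and this set depends on unrevealed variables. Hence, by \eqref{eq_loss},
\[
T(u,r)h(r)-\Delta(u,r)=\bE[\loss(r,A);\,r\in\cC(u)]\le\sum_{a\ne r}\PR(r,a\in\cC(u))\,T(r,a)h(a).
\]
By \eqref{eq_tree}, the sum over $u$ and $r$ is at most
\[
C\sigma^2\chi\sum_{z,r,a}h^*(z)\,\bar T(z,r)\,WT(r,a)\,\bar T(z,a)\,h(a).
\]
Split each of the three matrices into its $L$ part and its $U$ part. The term with three $L$ parts is $\sum_{z,a}h^*(z)Q(z,a)h(a)\le CNw_*$. The term with three $U$ parts is at most $C\chi^3$, by H\"older's inequality. In a mixed term, we bound one $U$ part by its supremum and use the row and column sums of the other two matrices. This gives $N^{o(1)}\chi^2$. The total is at most $CN\chi(\delta+K^{-3})=o(N\chi)$, as required.

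We split $\ov$ in the same way. The $UU$ term has $L^2$ norm at most $C\chi^2/N=C/(K^2H)$. The mixed terms are at most $N^{o(1)}\chi/N=o(1/H)$. The $LL$ term is at most $Oh$, where
\[
O(v,z)=\sum_{0\le i,j\le m,\ i+j\ge1}(\beta')^{i+j}\,W^{i+1}(v,z)\,W^{j+1}(v,z).
\]
The pair $i=j=0$ is absent because $u\ne u'$. The row and column sums of $O$ are at most $w_*$, and $\Xi N^{-1+o(1)}\to0$. This concludes the proof if $\Xi w\to0$.

In the other case of Assumption~\ref{hyp_work}(c), $\Xi\|Oh\|_4$ is bounded. Since $\tr W^2\le CNw$ and $\tr W^4=o(Nw)$, we have $\tr W^k=o(Nw)$ for each fixed $k\ge3$. Lemma~\ref{lem_short} controls the terms with large $i+j$, so $\Xi\|O\mathbf 1\|_1\to0$. As $h\le C+|h-\phi|$, we get $\Xi\|Oh\|_1\to0$, and we interpolate again.
\end{proof}

\section{Proof of the main results}\label{sec_proof}

Fix $x_0$, $\theta$ and a horizon $s_0>0$, on which constants may now depend. Let $\beta$ and $n_0$ be as in Definition~\ref{def_lim}, and put $\eps=\beta-\beta'$. Then
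\begin{equation}\label{eq_eps}
\eps\chi=1+(\theta+o(1))/K.
\end{equation}
Color each contact independently, blue with probability $\beta'/\beta$ and red otherwise, and include the colors in $\omega_v$. The clusters $\cC^B$ are those of the blue contacts.

\subsection{The corrected exploration process}
Let $v_1,v_2,\dots$ be the infected individuals in chronological order, with ties broken by labels. Let $t_k=\tau_{v_k}$ and $R_k=\{v_1,\dots,v_k\}$. Denote by $S_k$ the set of targets of $v_k$, and by $A_k$ the set of seeds and targets of $R_k$ that are not in $R_k$. The $\sigma$-field $\cF_k$ is generated by the seeds and by $\omega_{v_1},\dots,\omega_{v_k}$. Thus $v_{k+1}$ and $t_{k+1}$ are $\cF_k$-measurable. Given $\cF_k$, the $\omega_v$ with $v\notin R_k$ keep their original law.

We stop at the first step $k_*$ at which $A_k=\emptyset$, or $k\ge s_0n$, or $\hat\xi(R_k)>3s_0n$. The last reason has vanishing probability, because $\hat\xi(R_k)-2k$ is a martingale with variance at most $N^{o(1)}H^2=o(n^2)$. In all cases $\hat\xi(R_{k_*})\le Cn$. Sums and maxima over $k$ are restricted to $k\le k_*$. Define
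\[
\cD_k=R_k\cup\cC^{R_k}(A_k),\qquad Y_k=\chi^{-1}\bE\big[\phi(\cD_k\setminus R_k)\,\big|\,\cF_k\big],\qquad R=R_{k_*},\quad\cD=\cD_{k_*}.
\]
We have $0\le Y_k\le h(A_k)$.

The set $\cD_k$ is the blue cluster of the seeds and of the red targets of $R_k$. It can therefore be built by the following \emph{blue-first procedure}. The seeds are introduced one at a time. The red contacts of $v_k$ then arrive during an auxiliary time interval $[k-1,k]$, at rate $\eps\xi_{v_k}W(v_k,\cdot)$. Whenever a seed or a red target $y$ appears, we add $\cC^B(y)$ to the current set $B$, revealing the infectivities and the blue contacts of its vertices. At auxiliary time $k$ the current set is $\cD_k$ and $\cF_k$ is known. The variables outside the current set $\cD_s$ always keep their original law.

Put $\ell(v,B)=\sum_uW(v,u)\loss(u,B)$. We have $\chi Y_k+\phi(R_k)=\bE[\phi(\cD_k)|\cF_k]$, so the compensation formula for the red contacts gives
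\begin{equation}\label{eq_drift}
\chi\,\bE[Y_k-Y_{k-1}|\cF_{k-1}]=\eps\chi\,Wh(v_k)-\phi(v_k)-\eps\chi\,\bE\Big[\xi_{v_k}\int_{k-1}^k\ell(v_k,\cD_s)\Rd s\,\Big|\,\cF_{k-1}\Big].
\end{equation}

\subsection{Densities of the explored set}
Let $\rho(a)=\bE[\hat\xi_a;a\in\cD]$. Let $\rho_2(a,b)=\bE[\hat\xi_a\hat\xi_b;a,b\in\cD]$ for $a\ne b$, and $\rho_2(a,a)=\rho(a)$.

\begin{lem}\label{lem_dens}
We have $\|\rho\|_q\le Cp$ for each $q<\infty$, $\|\rho_2\|_2\le Cp^2$, and
\begin{equation}\label{eq_local}
\sum_{a,b}\rho_2(a,b)\,WL(a,b)\,(1+h(b))\le C\delta n.
\end{equation}
\end{lem}

\begin{proof}
In the blue-first procedure, the total intensity of the seeds and red targets is $\mu(y)=n_0/N+\eps\sum_{v\in R}\xi_vW(v,y)$. Each of them adds a subset of an independent copy of $\cC(y)$. Hence $\rho\le2\nu$, where $\nu=\bE[\mu]T$.

The function $\rho_R(v)=\bE[\xi_v;v\in R]$ is at most $2\nu(v)$ and sums to at most $Cn$. Also $n_0\chi/N\le Cp$, so that
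\[
\nu\le Cp\,h^*+\eps\rho_RWT.
\]
By Lemma~\ref{lem_long}, $\eps WT=\Pi+o(1)$ in every norm $\|\cdot\|_{q\to q}$. Thus $\|\nu\|_q\le Cp+o(1)\|\nu\|_q$. Using $T\le L+U$ instead gives $\|\nu\|_\infty\le N^{o(1)}p+\eps N^{o(1)}\|\nu\|_\infty$. Therefore $\|\nu\|_q\le Cp$ and $\|\nu\|_\infty\le N^{o(1)}p$.

Let $a\ne b$. By \eqref{eq_tree}, the case where they enter $\cD$ together contributes at most $C\Sigma(a,b)$ to $\rho_2(a,b)$, where
\[
\Sigma(a,b)=\sigma^2\sum_z\nu(z)\bar T(z,a)\bar T(z,b).
\]
The case where $a$ enters after $b$ contributes at most $2\bE[\mu T(a)\,\hat\xi_b;\,b\in\cD]$. Expand $\mu$ in this expression. The term $v=b$ is at most $\eps N^{o(1)}\sigma^2\nu(b)WT(b,a)\le\Sigma(a,b)$. For $v\ne b$ let $\rho'(v,b)=\bE[\xi_v\hat\xi_b;\,v\in R,\,b\in\cD]$, and let $\rho'(b,b)=0$. Then $\rho'\le\rho_2$ and $\sum_v\rho'(v,b)\le Cn\rho(b)$. Off the diagonal we obtain
\begin{equation}\label{eq_rec}
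\rho_2\le C\Sigma+\Gamma+\Gamma^\top,\qquad\Gamma=Cp\,h^*\otimes\rho+2\eps(WT)^\top\rho'.
\end{equation}
As for $\nu$, we have $\|\Gamma\|_2\le Cp^2+o(1)\|\rho_2\|_2$ and $\|\Gamma\|_\infty\le N^{o(1)}(p^2+p\|\rho_2\|_\infty)$.

Write $\Sigma\le\Sigma_0+\Sigma_1$, where $\Sigma_0$ is defined with $\bar L$ in place of $\bar T$, and $\Sigma_1$ collects the terms that contain $WU$. Since $\sigma^2\chi^2/N\le p$, Lemma~\ref{lem_long} gives $\|\Sigma_1\|_2\le Cp^2$ and $\|\Sigma_1\|_\infty\le N^{o(1)}p^2$. Off the diagonal, $\Sigma_0\le N^{o(1)}p\sigma^2w_*\le N^{o(1)}p$. Also $\|\Sigma_0\|_1\le N^{o(1)}\sigma^2p/N=N^{o(1)}p^4$. The off-diagonal part of $\Sigma_0$ thus has $L^2$ norm at most $N^{o(1)}p^{5/2}$. The diagonal of $\rho_2$ has $L^2$ norm at most $Cp/\sqrt N\le Cp^2$.

Now \eqref{eq_rec} yields $\|\rho_2\|_2\le Cp^2$ and $\|\rho_2\|_\infty\le N^{o(1)}p$. Inserting the last bound in \eqref{eq_rec} gives $\rho_2\le C\Sigma_0+N^{o(1)}p^2$ off the diagonal. The sum in \eqref{eq_local} is therefore at most
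\[
C\sigma^2\sum_{z,b}\nu(z)Q(z,b)(1+h(b))+N^{o(1)}p^2N+Cw_*n\le C\sigma^2w_*n+N^{o(1)}pn\le C\delta n.\qedhere
\]
\end{proof}

We will use the lemma in the forms
\begin{equation}\label{eq_use}
\bE\sum_{v\in\cD}\hat\xi_v|f(v)|\le Cn\|f\|_2,\qquad\sum_{a,b}\rho_2(a,b)|F(a,b)|\le Cn^2\|F\|_2.
\end{equation}
Since $n^2\chi/N=n/K$ and $K\delta\to0$, Lemma~\ref{lem_diag} gives
\begin{equation}\label{eq_master}
\sum_{a,b}\rho_2(a,b)\big(|G-G_0|+G-G_1\big)(a,b)=o(n/K),\qquad\bE\sum_{r\in\cD}\Theta_\cD(r)\le C\sum_{a,b}\rho_2(a,b)G(a,b)\le\frac{Cn}K.
\end{equation}

\subsection{Laws of large numbers}
A contact $c$ has a target $u_c$ and occurs at an infection age $\gamma_c$. Consider the contacts revealed by the blue-first procedure; they include all contacts of $R$. Call one of them a \emph{duplicate} if its target is a seed or is the target of another such contact. The number of duplicates is at most $n_0$ plus twice the number of wasted contacts. As in Lemma~\ref{lem_exist}, the latter has mean at most $C\sum_{a,b}\rho_2(a,b)W(a,b)$. By \eqref{eq_local},
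\begin{equation}\label{eq_dup}
\bE[\text{number of duplicates}]=o(n).
\end{equation}

Next, let $F(c)$ be a function of $(u_c,\gamma_c)$ with $\bE\sum_{c\text{ of }R}F(c)^2\le Cn$. Then
\begin{equation}\label{eq_mart}
\max_k\Big|\sum_{j\le k}\Big(\sum_{c\text{ of }v_j}F(c)-\bE\Big[\sum_{c\text{ of }v_j}F(c)\,\Big|\,\cF_{j-1}\Big]\Big)\Big|=o_P(n).
\end{equation}
Indeed, the contacts with $|F|>z$ contribute at most $Cn/z$ in mean. The others give a martingale with variance at most $z^2N^{o(1)}H^2=o(n^2)$.

\begin{lem}\label{lem_lln}
We have $\max_k|A_k|=o_P(n)$. For uniformly bounded $f$, $\max_k|f(R_k)-k\av{\psi f}|=o_P(n)$.
\end{lem}

\begin{proof}
By \eqref{eq_dup} and \eqref{eq_mart}, $f(R_k)+f(A_k)=(Wf)(R_k)+o_P(n)$ uniformly in $k$. The choice $f=\phi$ gives the first claim. It follows that $f(R_k)=(\widetilde W^jf)(R_k)+o_P(n)$ for every fixed $j$. By \eqref{eq_use}, replacing $\widetilde W^j$ with $\Pi$ costs at most $Cn\|\widetilde W^j-\Pi\|_{2\to2}$ in mean. So $f(R_k)=\av{\psi f}\phi(R_k)+o_P(n)$. The choice $f=1$ shows that $\phi(R_k)=k+o_P(n)$.
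\end{proof}

\subsection{Convergence of the corrected process}
We first estimate the initial value. Bonferroni's inequality and \eqref{eq_meet} show that $Y_0$ falls short of the sum of $h$ over the seeds by at most $Cn_0^2\chi^2/N\le CH/K^2$ in mean. Hence $Y_0=x_0H+o_P(H)$, and $\bE Y_0\le CH$. Dropping the last term of \eqref{eq_drift} and using \eqref{eq_eps} and \eqref{eq_use}, we get
\begin{equation}\label{eq_EY}
\bE Y_{k\wedge k_*}\le CH+C\chi^{-1}n(K^{-1}+\delta)\le CH.
\end{equation}

The next lemma identifies the depletion of susceptibles.

\begin{lem}\label{lem_depl}
Let $\ell_k^0=\frac\chi N\phi(v_k)\,(\psi\phi)(R_k)$. Then
\[
\bE\sum_k\hat\xi_{v_k}\max_{R_k\subset B\subset\cD_k}\big|\ell(v_k,B)-\ell^0_k\big|=o(n/K).
\]
In particular, $\bE\sum_k\ell(v_k,\cD_k)\le Cn/K$.
\end{lem}

\begin{proof}
Let $B\subset\cD$ and $\pi(r)=\min\{1,\Theta_\cD(r)/h(r)\}$. By \eqref{eq_loss} and $\Delta(u,r)\le T(u,r)h(r)$,
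\[
\sum_{r\in B}\big(G_1(v,r)-G(v,r)\pi(r)\big)\le\ell(v,B)\le\sum_{r\in B}G(v,r).
\]
Since $\phi$ is bounded below, $\pi\le C\Theta_\cD+C|h-\phi|$. Therefore, for $R_k\subset B\subset\cD_k$,
\begin{align*}
|\ell(v_k,B)-\ell_k^0|\le{}&\sum_{r\in\cD}\big(2|G-G_0|+G-G_1\big)(v_k,r)\\
&+\frac{C\chi}N\sum_{r\in\cD}\big(\Theta_\cD+|h-\phi|\big)(r)+\frac{C\chi}N\phi(\cD_k\setminus R_k).
\end{align*}
Multiply by $\hat\xi_{v_k}$, sum over $k$ and take expectations. The first term gives $o(n/K)$ by \eqref{eq_master}. The second gives $O(n/K^2)$, by \eqref{eq_use}, \eqref{eq_master} and $\hat\xi(R)\le Cn$.

For the third term, note that $\cD_k\setminus R_k$ is the union of $\cC^{R_k}(A_{k-1})$ and $\cC^{R_k}(S_k)$. Given $\cF_{k-1}$, the first set is independent of $\omega_{v_k}$. Hence
\[
\bE\big[\hat\xi_{v_k}\phi(\cD_k\setminus R_k)\,\big|\,\cF_{k-1}\big]\le2\chi Y_{k-1}+C\sigma^2\chi\,Wh(v_k).
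\]
By \eqref{eq_EY} and $\sigma^2\le H$, the sum over $k$ has mean at most $Cn\chi H=Cn^2/K$. So the third term gives $O(n/K^2)$ as well. The last claim follows from $\ell_k^0\le C/K$.
\end{proof}

Define the martingale of the weighted offspring numbers,
\[
M_k=\sum_{j\le k}\big(\phi(S_j)-\bE[\phi(S_j)|\cF_{j-1}]\big).
\]

\begin{prop}\label{prop_Y}
$\displaystyle\max_k\Big|Y_k-x_0H-M_k-\theta pk+\frac{\varkappa k^2}{2N}\Big|=o_P(H)$.
\end{prop}

\begin{proof}
\emph{Step 1: the drift.} We sum \eqref{eq_drift} and use Lemma~\ref{lem_depl}, the bound $\|Wh-\phi\|_2\le\delta$, and the fact that $\ell_k^0$ is $\cF_{k-1}$-measurable. The errors total $o(n/(K\chi))=o(H)$ in mean. Uniformly in $k$, the compensator of $Y$ is thus
\[
\frac{\eps\chi-1}\chi\,\phi(R_k)-\frac{\eps\chi}N\sum_{j\le k}\phi(v_j)\,(\psi\phi)(R_j)+o_P(H).
\]
By \eqref{eq_eps} and Lemma~\ref{lem_lln}, this equals $\theta pk-\varkappa k^2/(2N)+o_P(H)$.

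\emph{Step 2: the martingale part.} Let $B=R_k\cup\cC^{R_k}(A_{k-1})$. Given $\cF_{k-1}$, this set is independent of $\omega_{v_k}$, and $\cD_k\setminus B=\cC^B(S_k)$. So $Y_k$ is the sum of an $\cF_{k-1}$-measurable variable and $h(S_k)-e_k$, where
\[
e_k=h(S_k)-\chi^{-1}\bE\big[\phi(\cC^B(S_k))\,\big|\,\cF_k\big]\in[0,h(S_k)].
\]
By \eqref{eq_use}, $\bE\sum_k[(h-\phi)(S_k)]^2\le C\sigma^2n\|h-\phi\|_4^2=o(H^2)$. By Doob's inequality, it remains to prove that $\bE\sum_ke_k^2=o(H^2)$.

Write $v=v_k$ and $\bar\xi=\bar\xi_v$. Bonferroni's inequality and \eqref{eq_meet} give
\[
\bE[e_k|\cF_{k-1},\xi_v]\le\min\Big\{2\bar\xi\,Wh(v),\ 2\bar\xi\,\bE[\ell(v,B)|\cF_{k-1}]+4\bar\xi^2\ov(v)\Big\}.
\]
We use the first bound when $\bar\xi>\Xi$, and the second otherwise. By Assumption~\ref{hyp_work},
\[
\bE[(1+\bar\xi)e_k|\cF_{k-1}]\le o(\sigma^2)Wh(v)+C\sigma^2\big(\bE[\ell(v,\cD_k)|\cF_{k-1}]+\Xi\ov(v)\big).
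\]
By Lemmas~\ref{lem_diag} and \ref{lem_depl} and \eqref{eq_use}, the sum over $k$ has mean $o(\sigma^2n)$. For any $z>0$,
\[
e_k^2\le z(1+\bar\xi)e_k+\frac{h(S_k)^3}{z(1+\bar\xi)},\qquad\bE[h(S_k)^3|\cF_{k-1},\xi_v]\le C(1+\bar\xi)^3\,W(h^3)(v).
\]
Consequently $\bE\sum_ke_k^2\le z\,o(\sigma^2n)+C\sigma^2n/z$. Since $\sigma^2n=H^2$ and $z$ is arbitrary, the proof is complete.
\end{proof}

\subsection{From the exploration to real time}
The next statement is a form of Little's law for the pending contacts.

\begin{prop}\label{prop_time}
$\displaystyle\max_{k<k_*}\Big|\sum_{j=1}^kY_j\,(t_{j+1}-t_j)-\bar gk\Big|=o_P(n)$.
\end{prop}

\begin{proof}
Call a contact \emph{pending} at time $t$ if its source is infected by time $t$ and it occurs after $t$. Let $Z(t)$ be the sum of $h(u_c)$ over the pending contacts. By Assumption~\ref{hyp_inf} and \eqref{eq_use},
\begin{equation}\label{eq_ages}
\bE\sum_{c\text{ of }R}(1+h(u_c))^2(1+\gamma_c)^2\le Cn.
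\end{equation}
By \eqref{eq_mart} and Lemma~\ref{lem_lln}, uniformly in $k$,
\[
\sum_{c\text{ of }R_k}h(u_c)\gamma_c=\beta\sum_{v\in R_k}g(v)\,Wh(v)+o_P(n)=\bar gk+o_P(n).
\]
The left side differs from $\int_0^{t_{k+1}}Z(t)\Rd t$ only through the contacts of $R_k$ that occur after $t_{k+1}$. Their number is at most $|A_k|$ plus the number of duplicates, which is uniformly $o_P(n)$. By \eqref{eq_ages} and the Cauchy--Schwarz inequality, $\int_0^{t_{k+1}}Z(t)\Rd t=\bar gk+o_P(n)$ uniformly in $k<k_*$.

Now let $t\in[t_j,t_{j+1})$. Every vertex of $A_j$ is the target of a pending contact, so $Y_j\le h(A_j)\le Z(t)$. List $A_j$ as $u_1,u_2,\dots$ and let $B_i=R_j\cup\cC^{R_j}(\{u_1,\dots,u_{i-1}\})$. Revealing these clusters in turn gives
\[
h(A_j)-Y_j=\sum_i\bE[\loss(u_i,B_i)|\cF_j].
\]
If $u_i\in B_i$, the contacts from $R_j$ to $u_i$ are duplicates. If not, \eqref{eq_loss} gives $\loss(u_i,B_i)\le(h\wedge\Theta_\cD)(u_i)$.

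Put $e(c)=h(u_c)$ if $c$ is a duplicate, and $e(c)=(h\wedge\Theta_\cD)(u_c)$ otherwise. A pending contact whose target is in $R_j$, or is shared with another pending contact, is a duplicate. Therefore
\[
0\le Z(t)-Y_j\le\bE\Big[\sum_{c\text{ pending at }t}e(c)\,\Big|\,\cF_j\Big].
\]
The times $t_j$ and $t_{j+1}$ are $\cF_j$-measurable, and a contact $c$ is pending for a time $\gamma_c$. Since $e(c)\le h(u_c)$, \eqref{eq_ages} gives
\[
\bE\sum_{j<k_*}\int_{t_j}^{t_{j+1}}(Z(t)-Y_j)\Rd t\le\bE\sum_{c\text{ of }R}\gamma_ce(c)\le\Big(Cn\,\bE\sum_{c\text{ of }R}e(c)\Big)^{1/2}.
\]
The last expectation is $o(n)$. For the duplicates this follows from \eqref{eq_dup} and \eqref{eq_ages}. The other contacts have distinct targets in $\cD$, so \eqref{eq_master} applies.
\end{proof}

Extend $M$ beyond $k_*$ by independent increments, each distributed as the centered $\phi$-weight of the set of targets of a vertex drawn from $\psi/N$.

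\begin{prop}\label{prop_gen}
Let Assumptions~\ref{hyp_net}--\ref{hyp_work} hold, and let $\cL$ be as in Section~\ref{sec_main}. Suppose that $(M_{\lfloor sn\rfloor}/H)_{s\le s_0}\Rightarrow\cL$ in the Skorokhod topology, for all admissible $\beta$, $n_0$ and $s_0$. Then the epidemic has critical limit $\cL$ at scale $\sigma$ around the sequence $\beta_N$ of \eqref{eq_beta}.
\end{prop}

\begin{proof}
By Skorokhod's representation theorem, we may assume that this convergence and those of Propositions~\ref{prop_Y} and \ref{prop_time} are almost sure. We may also assume that the exploration is eventually not stopped for the third reason. We work on the event $\{\zeta<s_0\}$, whose probability tends to one as $s_0\to\infty$.

Since $Y\ge0$ and $X$ takes negative values immediately after $\zeta$, we have $\limsup k_*/n\le\zeta$. Thus $A_{k_*}=\emptyset$, so that $k_*=J^N(\infty)$ and $Y_{k_*}=0$. By Lemma~\ref{lem_levy}, $X$ is bounded away from zero on $[0,s]$ for each $s<\zeta$. Hence $k_*/n\to\zeta$.

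For $s<\zeta$, write
\[
p\,t_{\lfloor sn\rfloor}=\sum_{1\le j<\lfloor sn\rfloor}\frac H{Y_j}\cdot\frac{Y_j(t_{j+1}-t_j)}n.
\]
By Proposition~\ref{prop_time}, the second factors, placed at the points $j/n$, form a measure that converges weakly to $\bar g$ times Lebesgue measure. The first factors are bounded, and $H/Y_j\to1/X(s')$ whenever $j/n$ tends to a continuity point $s'\le s$ of $X$. So $p\,t_{\lfloor sn\rfloor}\to\bar g\int_0^s\Rd s'/X(s')$.

Inverting gives $J^N(t/p)/n\to J(t)$ for every $t\in[0,\infty]$. The convergence is uniform, because these functions are monotone and $J$ is continuous. The second property in Definition~\ref{def_lim} is Lemma~\ref{lem_lln}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm_fv} and \ref{thm_ss}}\label{sec_end}
To \emph{truncate at level $z$} is to set $\lambda_v$ to zero once its integral has reached $z$. We then restore the normalization $\bE\xi_v=1$, by moving the factor $\bE[\xi_v\wedge z]$ into row $v$ of $W$, or into $\beta$ when it does not depend on $v$. Below we always have $z\to\infty$ and $\bE[\xi_v;\xi_v>z]\to0$ uniformly. Assumption~\ref{hyp_net} is then preserved. So is Assumption~\ref{hyp_inf}, with the same $\bar g$, by the Cauchy--Schwarz inequality.

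\begin{proof}[Proof of Theorem~\ref{thm_fv}]
Truncate at level $n=N^{2/3}$. With probability $1-O(N^{-1/3})$ no individual is affected, and the means change by $O(1/n)=o(p)$. Assumption~\ref{hyp_work} holds with $\sigma=1$, $D=\infty$ and $\Xi=w^{-1/2}\wedge N^{1/4}$.

The squares of the numbers of contacts are uniformly integrable. The probability that $v$ contacts some vertex twice tends to zero uniformly in $v$. The increments of $M$ thus satisfy the Lindeberg condition, and their conditional variance at $v$ is
\[
W(\phi^2)(v)+\phi(v)^2\Var\xi_v+o(1).
\]
This is a bounded function of $v$, whose average against $\psi$ tends to $\sigma_*^2$. By Lemma~\ref{lem_lln} and the martingale central limit theorem, $M_{\lfloor sn\rfloor}/H\Rightarrow\sigma_*B(s)$. Proposition~\ref{prop_gen} gives the limit, and \eqref{eq_loc} shows that $\beta_N=1+o(p)$ when $W\phi=\phi$ and $w=o(p)$.

On a $d$-regular graph there are at most $d(d-1)^{j-1}$ self-avoiding paths of length $j$ from a given vertex. At $\beta=1$, the mean final size is therefore at most $n_0(1+d)$. This is $o(n)$ if $d=o(N^{1/3})$. The final size is stochastically increasing in $\beta$, and $\zeta>0$ for every $\theta$. So, for every $\theta$, we must have $1<\beta_N+\theta p$ for large $N$.
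\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ss}]
Here $\phi=1$, and $M$ is a random walk with i.i.d.\ increments. Given $\xi$, the number of targets is binomial with parameters $d$ and $1-e^{-\beta\xi/d}$. Its conditional variance has bounded mean, while $\sigma\to\infty$. Up to $o_P(H)$, we may therefore replace $M$ by the centered walk built from the variables $d(1-e^{-\beta\xi/d})$.

In cases (i) and (ii) we have $d\le CH$, and we truncate at level $d\log^2N$. Except with probability at most $Nd\exp(-\beta\log^2N)$, every individual who reaches this level has already contacted all its neighbors. The infection times are then unchanged. Since $\bE[\xi(\xi\wedge d)]\le Cd^{2-\alpha}$, Assumption~\ref{hyp_work} holds with $D=\Xi=d$.

In case (i) the increments are bounded by $d=o(H)$, and their variance divided by $d^{2-\alpha}$ tends to $\int(1-e^{-y})^2\Lambda(\Rd y)$. In case (ii) we have $H=d_c$ and $n=H^\alpha$, so that
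\[
n\PR(\xi>yH)\to c_0y^{-\alpha},\qquad nH^{-2}\bE[\xi^2;\xi\le yH]\le Cy^{2-\alpha}.
\]
The classical limit theorems for triangular arrays give the stated processes, and Proposition~\ref{prop_gen} applies.

In case (iii), let $\beta=1+(\theta+o(1))p$. Fix $z>0$ and truncate at level $zH$. Assumption~\ref{hyp_work} holds with $D=d$ and $\Xi=2zH$, for which $\Xi w\to0$. Since $\sigma^2w=o(p)$, \eqref{eq_loc} gives $\beta_N=1+o(p)$ for the truncated model. The truncation multiplies $\beta$ by $1-(c_z+o(1))p$, where $c_z=\int(y-z)_+\Lambda(\Rd y)$.

By Proposition~\ref{prop_gen}, the truncated epidemic converges to the limit \eqref{eq_lim} with $\theta$ replaced by $\theta-c_z$, and with the centered process whose jumps are those of $\cL$ capped at $z$. The resulting process $X$ coincides with the original one until $\cL$ has a jump larger than $z$. Likewise, the two epidemics coincide until an individual with $\xi>zH$ is infected. Each of these events occurs before $s_0$, respectively before step $s_0n$, with probability at most $c_0s_0z^{-\alpha}+o(1)$. We let $z\to\infty$ and then $s_0\to\infty$.
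\end{proof}

\section{Concluding remarks}\label{sec_conc}

The results show which features of a network matter at the threshold. With finite variance, only the Perron vectors enter the limit, through $\sigma_*$, $\varkappa$ and $\bar g$. The local structure moves the window without changing what happens inside it. With superspreading, two expanders of different degrees have the same mean-field equation but can have different critical exponents. The index $\alpha$ of individual infectivity determines the exponent of the outbreak size on its own only when $d$ is at least of order $N^{1/(2\alpha-1)}$.

The proofs use that the degrees diverge and that the spectral gap stays positive. Graphs of bounded degree, the hypercube and spatial networks with slow modes are not covered. Neither are inhomogeneous random graphs whose mean degree is of order $\log N$ or less. On sparse networks, the center $\beta_N$ is given by \eqref{eq_beta} and not in closed form. Finally, if the trace condition of Theorem~\ref{thm_ss} fails, the persons infected by a superspreader compete for the same susceptibles. We expect this to change the constants in cases (i) and (ii), but we have not proved it.

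\appendix
\section{Technical supporting results}\label{sec_app}

\begin{lem}\label{lem_levy}
Almost surely $0<\zeta<\infty$, and $\inf_{[0,s]}X>0$ for all $s<\zeta$. Consequently $J$ is continuous on $[0,\infty]$.
\end{lem}

\begin{proof}
We have $\zeta<\infty$ because $\cL(s)/s\to0$. Since $X$ has no negative jumps, its hitting times of the levels $x_0/j$ increase strictly to a limit $\zeta'\le\zeta$. By quasi-left-continuity, $X(\zeta')=0$. For a L\'evy process of unbounded variation, $\liminf_{s\downarrow0}\cL(s)/s=-\infty$ almost surely \cite{Ro}. The strong Markov property then gives $\zeta=\zeta'$. Finally, $J$ is the inverse of a continuous and strictly increasing function on $[0,\zeta)$, extended by the value $\zeta$.
\end{proof}

\begin{prop}\label{prop_rg}
Let $x_1,\dots,x_N$ be points of a compact metric space whose empirical measure converges to $\mu$. Let $k$ be a continuous positive kernel whose integral operator with respect to $\mu$ has spectral radius one. Suppose that the pairs $(W(v,u),W(u,v))$, $v<u$, are independent, with entries bounded by a deterministic $w_N=o(1/\log N)$. Suppose also that $N\bE W(v,u)-k(x_v,x_u)\to0$ uniformly in $v\neq u$. Then every subsequence has a further subsequence along which Assumption~\ref{hyp_net} holds almost surely.
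\end{prop}

\begin{proof}
By the Perron--Jentzsch theorem, $k$ has positive continuous right and left eigenfunctions. Suitably normalized, their tensor product is the uniform limit of the iterated kernels $k^{(i)}$. Let $\phi$ and $\psi$ be their values at the $x_v$, rescaled as in Assumption~\ref{hyp_net}.

By equicontinuity, the Riemann sums against the empirical measure converge uniformly. Bernstein's inequality and a union bound then give $\|W\phi-\phi\|_\infty+\|\psi W-\psi\|_\infty\to0$ in probability. The matrix Bernstein inequality \cite{Tr} gives $\|W-\bE W\|_{2\to2}=O_P(\sqrt{w_N\log N})$. Hence, for each fixed $i\ge1$, $W^i$ differs from the matrix $(k^{(i)}(x_v,x_u)/N)$ by $o_P(1)$ in operator norm. We pass to an almost surely convergent subsequence and expand $\widetilde W^j=2^{-j}\sum_i\binom jiW^i$.
\end{proof}

\end{document}
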